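# A short proof of the low-power capacity expansions for the noncoherent Rician channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gursoy, Poor and Verdú determined the bit energy at zero spectral efficiency and the wideband slope of the noncoherent Rician channel under a fourth-moment constraint, a peak-to-average constraint, and a fixed peak constraint. We prove these results directly from textbook facts. One inequality gives second-order achievability in all three cases. The converses come from the Gaussian entropy bound and Fatou's lemma. We use no general expansion theorem for mutual information and no result on the existence or structure of optimal inputs.

## 1. The theorems

Normalize the noise variance to 1 and use natural logarithms. The channel is
$$Y=HX+N,\qquad H\sim\mathcal{CN}(m,g),\quad N\sim\mathcal{CN}(0,1),$$
where $X,H,N$ are independent and $g=\gamma^2>0$. Write
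$$\mu=|m|^2,\qquad \sigma=\mu+g,\qquad K=\mu/g,\qquad T=|X|^2,\qquad I=I(X;Y).$$
Inputs satisfy $\mathbb ET\le\rho$, where $\rho$ is the SNR, and one of
$$\text{(F)}\ \ \mathbb ET^2\le\kappa\rho^2,\qquad \text{(R)}\ \ T\le\kappa\rho,\qquad \text{(P)}\ \ T\le\nu .$$
The constants $\kappa\ge1$ and $\nu>0$ are fixed. The capacity $C(\rho)$ is the supremum of $I$ over admissible inputs. All limits are as $\rho\downarrow0$.

As in [1, 3], the derivatives at zero are
$$\dot C=\lim C(\rho)/\rho,\qquad \ddot C=2\lim\,(C(\rho)-\dot C\rho)/\rho^2 .$$
The normalized received bit energy is $B(\rho)=\sigma\rho\log2/C(\rho)$, with $B(0)=\sigma\log 2/\dot C$. The wideband slope is $S_0=2\dot C^2/(-\ddot C)$.

An *on–off input with duty cycle $p$* equals $0$ with probability $1-p$ and otherwise has modulus $\sqrt{\rho/p}$. Its phase is uniform on two opposite points (OOBPSK), on four equally spaced points (OOQPSK), or on the whole circle (the *ring input*).

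**Theorem A** ([1, Propositions 1, 2, 5 and Corollary 1]). *Assume (F) or (R). If $m\ne0$, then*
$$C(\rho)=\mu\rho+\tfrac12(\kappa g^2-\sigma^2)\rho^2+O(\rho^3),\tag{1}$$
*and OOQPSK with $p=1/\kappa$ achieves this expansion. Hence*
$$B(0)=\Big(1+\frac1K\Big)\log2,\qquad S_0=\frac{2K^2}{(1+K)^2-\kappa},$$
*with infinite slope when the denominator vanishes. If $\kappa>(1+K)^2$, then $B(\rho)<B(0)$ for small $\rho$, so the bit energy is not minimized at zero spectral efficiency.*

*If $m=0$, then $C(\rho)$ has exact order $\rho^2$, so $B(0)=\infty$ and the slope is zero.*

For the fixed peak constraint, put
$$d(t)=\sigma t-\log(1+gt),\qquad c=d(\nu)/\nu,\qquad \eta=g\nu .$$
With $I_0$ the modified Bessel function, let
$$J=\frac1{1-\eta^2}\exp\Big(\frac{2K\eta^2}{1-\eta^2}\Big)\,I_0\Big(\frac{2K\eta}{1-\eta^2}\Big)-1\quad(\eta<1),\qquad J=\infty\quad(\eta\ge1).\tag{2}$$

**Theorem B** ([1, Proposition 3 and its appendix]). *Assume (P), with $m$ arbitrary.*

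*(i) $C(\rho)\le c\rho$ for all $\rho$, and $\dot C=c$. A family of admissible inputs has $I/\rho\to c$ if and only if*
$$\mathbb E[T\,\mathbf 1\{T>\tau\}]/\rho\to1\quad\text{for every }\tau\in(0,\nu).\tag{$*$}$$

*(ii) $\ddot C=-J/\nu^2$. The ring input with $p=\rho/\nu$ achieves both derivatives.*

*Since $d(\nu)=(K+1)\eta-\log(1+\eta)$, it follows that*
$$\min_{\rho\ge0} B(\rho)=B(0)=\frac{\log2}{1-\frac{\log(1+\eta)}{(K+1)\eta}},\qquad S_0=\frac{2\big((K+1)\eta-\log(1+\eta)\big)^2}{J}.$$

Condition $(*)$ says that $\mathbb ET/\rho\to1$ and that asymptotically all the energy lies near the peak. This is the condition in [1], where the power is normalized to $\mathbb ET=\rho$.

## 2. Earlier proofs and what is new

Both theorems are due to Gursoy, Poor and Verdú [1].

Their proof of Theorem A rests on two substantial results: the Prelov–Verdú second-order expansion of mutual information [4], and the discreteness of the optimal amplitude [2]. Case (R) uses a further Kuhn–Tucker argument, and OOQPSK is handled separately by differentiating the mutual information.

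Their proof of Theorem B starts from the capacity-per-unit-cost theorem [5]. For the second derivative it splits the output density in two and expands the relative entropy under the integral. It then estimates square and cross terms, using unimodality of a noncentral chi-square kernel.

There are two related lines of work.

- Huang and Meyn [6] proved under general conditions that a binary amplitude is optimal at low SNR. This is a stronger structural statement than Theorem B needs.
- Lapidoth and Wang [7] and Sethuraman, Wang, Hajek and Lapidoth [8] treated zero-mean fading with memory and a vanishing peak. The lower bound in [7] again uses [4]. The nonasymptotic upper bound in [8] is of the same type as (6) below, and we claim no novelty for that step.

I know of no shorter published proof of either theorem than those in [1].

**The contribution here is the proof.** Two observations remove the work.

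1. For a centered input, the output likelihood ratio is at least $e^{-\sigma\rho}$ *everywhere*. So relative entropy is at most $\frac12e^{\sigma\rho}$ times chi-square divergence. This bound has the sharp constant in the limit and needs no tail estimate. It replaces both [4] and the differentiations.
2. Under (P), first-order optimality already determines the pointwise limit of the rescaled, phase-averaged output density. Fatou's lemma then gives the second-order converse, whether $J$ is finite or infinite.

The proof also improves the remainder in (1) from $o(\rho^2)$ to $O(\rho^3)$.

The individual tools are classical. Identity (3) and the link between on–off signaling and chi-square divergence are used in [3]. The semicontinuity argument in Section 5 follows [5]. For comparisons of relative entropy with chi-square divergence, see [9]. The Jensen bound for centered Gaussian mixtures is used in statistics [10], as is the two-copy identity in Lemma (b) [11].

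Apart from elementary analysis, we use two textbook facts. A Gaussian maximizes entropy for given second moments. Relative entropy is jointly lower semicontinuous under weak convergence [12].

## 3. One lemma

Let $W_x=\mathcal{CN}(mx,1+g|x|^2)$ be the law of $Y$ given $X=x$. The formula for relative entropy between Gaussians gives $D(W_x\|W_0)=d(|x|^2)$. Therefore
$$I=\mathbb E\,D(W_X\|P_Y)=\mathbb E\,d(T)-\Delta,\qquad \Delta:=D(P_Y\|W_0).\tag{3}$$
All terms are finite, since $\mathbb E\,d(T)\le\sigma\rho$.

Put $S=HX$, so that $Y=S+N$. The likelihood ratio $L=dP_Y/dW_0$ and the divergence $\Delta$ are
$$L(y)=\mathbb E\exp\big(2\operatorname{Re}(\bar yS)-|S|^2\big),\qquad \Delta=\mathbb E\,\varphi(L(N)),\tag{4}$$
where $\varphi(u)=u\log u-u+1\ge0$. Note that $\varphi(1)=\varphi'(1)=0$ and $\varphi''(u)=1/u$. A prime on a random variable denotes an independent copy.

**Lemma.**

*(a) If $\mathbb EX=0$, then $\Delta\le\frac12e^{\sigma\rho}\,\mathbb E(L(N)-1)^2$.*

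*(b) $\mathbb E(L(N)-1)^2=\mathbb E\exp\big(2\operatorname{Re}(S\overline{S'})\big)-1$.*

*(c) If a family of inputs has $(L(y)-1)/\rho\to\ell(y)$ for each $y$, then $\liminf\Delta/\rho^2\ge\frac12\mathbb E\,\ell(N)^2$.*

*Infinite expectations are allowed.*

*Proof.* (a) Jensen's inequality in (4) gives $L\ge e^{-\mathbb E|S|^2}\ge e^{-\sigma\rho}$. On $[e^{-\sigma\rho},\infty)$ we have $\varphi''\le e^{\sigma\rho}$, and hence $\varphi(u)\le\frac12e^{\sigma\rho}(u-1)^2$.

(b) We have $\mathbb EL(N)=1$. Write $L^2$ as an expectation over $S$ and $S'$. Integrate over $N$ first, using $\mathbb E\,e^{2\operatorname{Re}(\bar Nw)}=e^{|w|^2}$ with $w=S+S'$.

(c) The nonnegative functions $\varphi(L)/\rho^2$ converge pointwise to $\ell^2/2$. Apply Fatou's lemma. ∎

## 4. Proof of Theorem A

Under (R), $\mathbb ET^2\le\kappa\rho\,\mathbb ET\le\kappa\rho^2$, so (F) holds. It therefore suffices to prove achievability under (R) and the converse under (F).

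**Achievability.** Take an on–off input with fixed duty cycle $p$. The law of $U=S/\sqrt\rho$ does not depend on $\rho$, and $\mathbb EU=0$, $\mathbb E|U|^2=\sigma$. So $Z=U\overline{U'}+\overline UU'$ satisfies
$$\mathbb EZ=0,\qquad \mathbb EZ^2=2\sigma^2+2|\mathbb EU^2|^2 .$$
Its moment generating function is finite near zero, because $|Z|\le(|H|^2+|H'|^2)/p$. By (3) and Lemma (a), (b),
$$\begin{aligned}I&\ge p\,d(\rho/p)-\tfrac12e^{\sigma\rho}\big(\mathbb Ee^{\rho Z}-1\big)\\&=\mu\rho+\tfrac12\big(g^2/p-\sigma^2-|\mathbb EU^2|^2\big)\rho^2+O(\rho^3).\end{aligned}\tag{5}$$
OOQPSK with $p=1/\kappa$ satisfies (R) and has $\mathbb EU^2=0$. This gives the lower bound in (1).

**Converse.** Let $s=\mathbb ET\le\rho$, so that $\mathbb E|Y|^2=1+\sigma s$. The Gaussian entropy bound and $\log(1+u)\ge u-u^2/2$ for $u\ge0$ give
$$I\le\log(1+\sigma s)-\mathbb E\log(1+gT)\le\log(1+\sigma s)-gs+\tfrac12\kappa g^2\rho^2.\tag{6}$$
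If $m\neq0$, the function $\log(1+\sigma s)-gs$ has derivative $\mu>0$ at zero, so it increases on $[0,\rho]$ for small $\rho$. Replacing $s$ by $\rho$ and expanding the logarithm proves (1).

**The case $m=0$.** Now $\sigma=g$, and (6) gives $C\le\frac12\kappa g^2\rho^2$. OOQPSK with power $\rho/2$ and $p=1/2$ satisfies (R), so (5) gives $C\ge g^2\rho^2/8+O(\rho^3)$. ∎

## 5. Proof of Theorem B

**First order.** The function $d\ge0$ is strictly convex with $d(0)=0$, so $d(t)/t$ is strictly increasing. Fix $\tau\in(0,\nu)$ and let $M=\mathbb E[T\mathbf 1\{T>\tau\}]/\rho\le1$. By (3),
$$\frac I\rho\le\frac{\mathbb E\,d(T)}\rho\le cM+\frac{d(\tau)}\tau(1-M)\le c.\tag{7}$$
Thus $C\le c\rho$. Since $d(\tau)/\tau<c$, the limit $I/\rho\to c$ forces $M\to1$, which is $(*)$.

Conversely, assume $(*)$. Since $\mathbb P(T>\tau)\ge M\rho/\nu$, the first equality in (3) gives
$$\frac I\rho\ge\frac M\nu\,\inf_{\tau\le|x|^2\le\nu}D(W_x\|P_Y).$$
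We have $P_Y\to W_0$ weakly, because $\mathbb E|S|^2\to0$. Compactness of the annulus and lower semicontinuity give $\liminf I/\rho\ge d(\tau)/\nu$. Letting $\tau\uparrow\nu$ yields $I/\rho\to c$. The ring input with $p=\rho/\nu$ satisfies $(*)$, so $\dot C=c$. This proves (i).

**The constant $J$.** Let $r_t$ be the likelihood ratio (4) for an input uniform on the circle $|x|^2=t$. We claim that
$$\mathbb E(r_\nu(N)-1)^2=J.\tag{8}$$
By Lemma (b), the left side is the average over $\theta$ of $k(\theta)-1$, where
$$k(\theta)=\mathbb E\exp\big(2\nu\operatorname{Re}(e^{i\theta}H\overline{H'})\big)=\mathbb E\exp\big(g\nu^2|H|^2+2\nu\operatorname{Re}(e^{i\theta}\bar mH)\big).$$
The second form comes from integrating over $H'$. Completing the square gives
$$\mathbb E\,e^{\alpha|H|^2+2\operatorname{Re}(\beta H)}=\frac1{1-\alpha g}\exp\frac{\alpha\mu+2\operatorname{Re}(\beta m)+g|\beta|^2}{1-\alpha g}$$
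for $\alpha g<1$, and the integral diverges otherwise. So $k=\infty$ for $\eta\ge1$, while for $\eta<1$,
$$k(\theta)=\frac1{1-\eta^2}\exp\frac{2K\eta(\eta+\cos\theta)}{1-\eta^2}.\tag{9}$$
The average of $e^{u\cos\theta}$ is $I_0(u)$, which proves (8).

**Second order: achievability.** The ring input with $p=\rho/\nu$ has $\mathbb E\,d(T)=c\rho$ and $L-1=(\rho/\nu)(r_\nu-1)$. By (3), (8) and Lemma (a),
$$C\ge I\ge c\rho-\tfrac12e^{\sigma\rho}J\rho^2/\nu^2.\tag{10}$$

**Second order: converse.** Multiplying $X$ by an independent uniform phase preserves $T$ and averages $L$ over rotations. Since $\varphi$ is convex, this cannot increase $\Delta$. So for each $\rho$ we may choose an admissible input with independent uniform phase and $I\ge C-\rho^3$. By (i), this family satisfies $(*)$.

Fix $y$ and put $\psi(t)=(r_t(y)-1)/t$. The function
$$a\mapsto r_{a^2}(y)=\frac1{2\pi}\int_0^{2\pi}\frac{dW_{ae^{i\theta}}}{dW_0}(y)\,d\theta$$
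is smooth and even on $\mathbb R$, and equals 1 at zero. Hence $\psi$ is bounded and continuous on $(0,\nu]$.

The measures $t\,\mathbb P(T\in dt)/\rho$ have mass at most 1. By $(*)$, their mass on each interval $(\tau,\nu]$ tends to 1. Since $L(y)=\mathbb E\,r_T(y)$,
$$\frac{L(y)-1}\rho=\int_{(0,\nu]}\psi(t)\,\frac{t\,\mathbb P(T\in dt)}\rho\ \longrightarrow\ \psi(\nu)=\frac{r_\nu(y)-1}\nu .$$
Lemma (c) and (8) give $\liminf\Delta/\rho^2\ge J/(2\nu^2)$. By (3) and (7), $C\le c\rho-\Delta+\rho^3$. Therefore
$$\limsup\frac{C-c\rho}{\rho^2}\le-\frac J{2\nu^2},$$
including when $J=\infty$. Together with (10), this proves (ii). ∎

## 6. The other signaling results

The two remaining propositions of [1] follow from the same computations.

**OOBPSK with fixed duty cycle** ([1, Proposition 4]). Here $|\mathbb EU^2|=\mu$. The covariance matrix of $(\operatorname{Re}Y,\operatorname{Im}Y)$ has eigenvalues $(1+\sigma\rho\pm\mu\rho)/2$, so the Gaussian entropy bound gives
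$$I\le\tfrac12\log\big((1+\sigma\rho)^2-\mu^2\rho^2\big)-p\log(1+g\rho/p).$$
This matches (5) to second order. Thus
$$I=\mu\rho+\tfrac12\big(g^2/p-\sigma^2-\mu^2\big)\rho^2+O(\rho^3).$$
So OOBPSK is first-order optimal for every $p\in[1/\kappa,1]$. The second derivative printed in [1] is the value at $p=1/\kappa$. For other duty cycles, its $\kappa$ should read $1/p$.

**OOQPSK under a fixed peak** ([1, Proposition 6]). With $p=\rho/\nu$, this input satisfies $(*)$, so it is first-order optimal. Also $\mathbb E\,d(T)=c\rho$, and $(L-1)/\rho$ does not depend on $\rho$. By the Lemma, the second derivative of $I$ at zero is $-J_4/\nu^2$, where
$$J_4=\tfrac14\sum_{j=0}^3k(j\pi/2)-1 .$$
By (9), $J_4$ is given by (2) with $I_0(u)$ replaced by $(1+\cosh u)/2$. This evaluates the integrals left in [1]. Comparing power series shows that $(1+\cosh u)/2>I_0(u)$ for $u>0$. Hence OOQPSK is second-order optimal under (P) exactly when $K=0$ or $\eta\ge1$.
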